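\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Pairs}{\mathcal{N}}
\newcommand{\Heis}{\mathbf{H}}
\newcommand{\Sieg}{\mathfrak S}
\newcommand{\s}{\mathfrak s}
\newcommand{\one}{\mathbf 1}
\newcommand{\cont}{\operatorname{cont}}
\newcommand{\lcm}{\operatorname{lcm}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title[Duffin--Schaeffer in the Siegel model]{The Duffin--Schaeffer problem in the Siegel model of the Heisenberg group}
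\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11J83, Secondary 11N36, 11E39, 22E25}
\keywords{Diophantine approximation, Duffin--Schaeffer conjecture, Gaussian primes, Heisenberg group, sums of two squares}

\begin{document}

\begin{abstract}
We study rational approximation in the Siegel model of the Heisenberg group $\Heis^n$ when the required accuracy is an arbitrary function of the Gaussian denominator. For denominators prime to their conjugates, we prove the analogue of the Duffin--Schaeffer conjecture for every $n\ge1$.

We then show that all denominators may be allowed when $n\ge3$, and that the unrestricted statement is false when $n=1$.

As an application we answer a question of Lukyanenko and Vandehey: almost every point of $\Heis^1$, but not every irrational point, has infinitely many approximates of the critical order with Gaussian prime denominators.
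\end{abstract}

\maketitle

\section{Introduction}

\subsection{Prescribed denominators and Diophantine approximation}
Let $\Sieg^n\subset\C^n\times\C$ be the Siegel model of the Heisenberg group, with its gauge metric $d$ and Hausdorff dimension $Q=2n+2$ (definitions are in \S\ref{sec:defs}). Given a function $\psi\ge0$ on the nonzero Gaussian integers, taken up to units, let $W(\psi)$ be the set of $h\in\Sieg^n$ such that, for infinitely many $q$, the inequality
\begin{equation}\label{eq:main}
d\big(h,(r/q,s/q)\big)<\psi(q)
\end{equation}
is satisfied by a rational point of $\Sieg^n$ in lowest terms.

When $\psi$ is a regularly decreasing function of $|q|$, the size of $W(\psi)$ is governed by cusp excursions of complex hyperbolic geodesics \cite{HP1,HP2}. Lukyanenko and Vandehey \cite[\S1.6, \S4.3]{LV} asked what happens when the denominators are prescribed. The most general form of their problem puts no condition on $\psi$. On the real line this is the Duffin--Schaeffer conjecture \cite{DS}, proved by Koukoulopoulos and Maynard \cite{KM}.

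Let $\Phi(q)$ be the number of points in lowest terms with denominator $q$, modulo integer translations. Call $q$ \emph{split} if $\gcd(q,\bar q)=1$. Apart from a possible factor $1+\ii$, these are the denominators used in \cite[\S4]{LV}. For split $q$ one has
\begin{equation}\label{eq:Phi}
\Phi(q)=|q|^{2n}\s_n(q),\qquad \s_n(q)=\prod_{\pi\mid q}\big(1-|\pi|^{-2n}\big),
\end{equation}
where $\pi$ runs over Gaussian primes. Our main result is:

\begin{thm}[Duffin--Schaeffer theorem for $\Sieg^n$]\label{thm:main}
Let $n\ge1$ and let $\psi\ge0$ be any function supported on split denominators. Then $W(\psi)$ has measure zero if
\begin{equation}\label{eq:series}
\sum_q\Phi(q)\psi(q)^{Q}
\end{equation}
converges, and has full measure if it diverges.
\end{thm}

The role of the other denominators depends on the dimension.

\begin{thm}[Arbitrary denominators]\label{thm:all}\leavevmode
\begin{enumerate}
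\item Let $n\ge3$ and let $\psi\ge0$ be arbitrary. Consider the set of $h$ for which \eqref{eq:main} is solvable for infinitely many $q$, with lowest terms not required. It has zero or full measure according as $\sum_q|q|^{2n}\psi(q)^Q$ converges or diverges.
\item For $n=1$ there is a function $\psi$ such that \eqref{eq:series} diverges and $W(\psi)$ has measure zero.
\end{enumerate}
\end{thm}

Theorem \ref{thm:main} determines the Diophantine exponent of any infinite set $\mathcal Q$ of split denominators. It is $(2n+\lambda)/(2n+2)$, where $\lambda$ is the infimum of the $\sigma$ with $\sum_{q\in\mathcal Q}|q|^{-\sigma}<\infty$. Applying the mass transference principle \cite[Theorem 3]{BV} to the balls of radius $\psi(q)^{\sigma/Q}$, and a direct covering in the convergence case, we also get:

\begin{cor}[Hausdorff measure]
Let $\psi$ be supported on split denominators and tend to zero, and let $0<\sigma<Q$. Then $\mathcal H^\sigma(W(\psi))$ is zero or infinite according as $\sum_q\Phi(q)\psi(q)^\sigma$ converges or diverges.
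\end{cor}

\subsection{Gaussian prime denominators}
The last question in \cite[\S1.6]{LV} is whether Gaussian prime denominators suffice to approximate each point of $\Sieg^1$ infinitely often. The accuracy intended in \cite[\S4.3]{LV} is $C/|q|$.

\begin{thm}[Gaussian primes]\label{thm:primes}
Let $n=1$.
\begin{enumerate}
\item Let $\psi$ be supported on Gaussian primes and tend to zero. Then $W(\psi)$ has full measure if the sum of $|q|^2\psi(q)^4$ over split primes diverges, and measure zero otherwise. In particular, it has full measure when $\psi(q)=|q|^{-1}(\log\log|q|)^{-1/4}$ for all large primes $q$.
\item There is an irrational point $h$ such that $|q|\,d(h,(r/q,s/q))\to\infty$, uniformly in $r$ and $s$, as $q\to\infty$ through Gaussian primes.
\end{enumerate}
\end{thm}

\subsection{Definitions: the Siegel model and its rational points}\label{sec:defs}
Write $\OO=\Z[\ii]$ and $N(q)=|q|^2$. Let $\cont(q)$ be the greatest common divisor of the real and imaginary parts of $q$.

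\begin{defi}[Siegel model]
The group $\Sieg^n$ consists of the $(u,v)\in\C^n\times\C$ with $2\Re v=|u|^2$. Its law and its left-invariant gauge metric are
\begin{align*}
(u,v)*(u',v')&=(u+u',\,v+v'+\bar u\cdot u'),\\
d\big((u,v),(u',v')\big)&=|\bar v+v'-\bar u\cdot u'|^{1/2}.
\end{align*}
The dilation $\delta_t(u,v)=(tu,t^2v)$ multiplies distances by $t$ and Haar measure by $t^Q$. The integer points form a cocompact lattice $\Gamma=\Sieg^n\cap\OO^{n+1}$.
\end{defi}

\begin{defi}[Denominators]
Let $S_q$ be the set of points $(r/q,s/q)\in\Sieg^n$ with $r\in\OO^n$ and $s\in\OO$. Such a point is \emph{in lowest terms} if no prime divides all coordinates of $(q,r,s)$. The points in lowest terms form a $\Gamma$-invariant subset $S_q^*$, and $\Phi(q)=|\Gamma\backslash S_q^*|$.
\end{defi}

\subsection{Other approaches}
The Khintchine theorem for $\Sieg^n$ is due to Hersonsky and Paulin \cite{HP1,HP2}; see \cite{Zheng} for Hausdorff dimension and \cite{BH} for the metric theory of Heisenberg continued fractions. There are Khintchine and counting theorems for spheres \cite{KMe} and flag varieties \cite{dS,Pf}. These works measure a denominator by its size and do not allow an arbitrary $\psi$.

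In Euclidean space, Gallagher \cite{Ga} and Pollington--Vaughan \cite{PV} removed monotonicity in dimension at least two. Theorem \ref{thm:all}(1) is the analogue of Gallagher's theorem. For approximation over number fields see \cite{NW,Pa}. In all of these settings the numerator is free, and two fractions are close when a linear expression in their numerators is small.

On $\Sieg^n$ the numerators lie on a quadric. We show that the close pairs with denominators $q,q'$ correspond to solutions of
\begin{equation}\label{eq:key}
|b|^2=2\Re(a\overline{a'}z),\qquad b\in\OO^n,\quad z\in\OO,\quad 0<|z|\le T,
\end{equation}
where $a/a'$ is the reduced form of $q/q'$. The hardest case is $n=1$. There we count representations as a sum of two squares over a set of values that may be very small compared with the values themselves. The expected bound need not hold for an individual pair $q,q'$, and we have to recover it on average over arbitrary sets of denominators, with no logarithmic loss.

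To do so we majorize the representation function by a short divisor sum. The construction uses the method of Erd\H os \cite{Er52} and Shiu \cite{Sh} together with Selberg's sieve; a majorant of this kind was built by Matthiesen \cite{Ma}. We then treat its small moduli by counting lattice points, its intermediate moduli by a variant of the fundamental lemma of Montgomery and Vaughan \cite{MV}, and its large moduli by the large sieve. The separate treatment of denominators with too many small factors goes back to Erd\H os \cite{Er70} and Vaaler \cite{Va}.

\begin{remark}
A positive-measure statement for Gaussian primes is suggested in \cite[\S4.3]{LV}, on the basis of the overlap estimate in \cite[\S4.2]{LV}. In the 2015 version, a factor $\min(|q|,|q'|)$ is lost in that estimate when denominators are cleared. We do not use it.
\end{remark}

\subsection{Questions}
We do not treat non-split denominators when $n=2$. For $n=1$, Theorem \ref{thm:all}(2) shows that they call for a different series.

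\begin{question}
Does Theorem \ref{thm:main} hold for all denominators when $n=2$? What is the correct criterion for all denominators when $n=1$?
\end{question}

Our bounds on pairs are sharp only up to constants, so they give no asymptotic count.

\begin{question}
In the divergence case of Theorem \ref{thm:main}, is the number of solutions almost surely asymptotic to its mean?
\end{question}

\subsection{Structure of the paper}
In \S\ref{sec:pairs} we reduce the problem to equation \eqref{eq:key}, and in \S\ref{sec:lemmas} we bound its number of solutions on average. Theorem \ref{thm:main} is proved in \S\ref{sec:proof}. Theorems \ref{thm:all} and \ref{thm:primes} are proved in \S\ref{sec:other}.

\subsection{Asymptotic notations}
The symbols $O$, $\ll$ and $\asymp$ have their usual meanings. Implicit constants may depend on $n$ and on the fixed parameters $\epsilon,\eta,k,B$. The small number $\epsilon>0$ may change from line to line. The letter $p$ denotes a rational prime and $\pi$ a Gaussian prime. Denominators and Gaussian divisors are taken up to units. We write $\phi,\tau,\mu$ for the Euler, divisor and M\"obius functions, and $\e(x)$ for the standard character of $\mathbb R/\Z$.

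\section{Pairs of rational points}\label{sec:pairs}

Here we reduce the divergence statements to a count of close pairs, and derive \eqref{eq:key}.

\subsection{Points with one denominator}\label{sec:count}
Let $L=\{r\in\OO^n:|r|^2\text{ is even}\}$. An element $(u,v)\in\Gamma$ acts on rational points by
\[
(q,r,s)\mapsto(q,\;r+qu,\;s+qv+\bar u\cdot r),
\]
and $u$ ranges over $L$. Given $q$ and $r$, the equation $\Re(\bar qs)=|r|^2/2$ is solvable exactly when $r\in L$ and $\cont(q)$ divides $|r|^2/2$. It then has $\cont(q)$ solutions modulo $\ii q\Z$. Hence
\begin{equation}\label{eq:orbits}
|\Gamma\backslash S_q|=\cont(q)\cdot\#\{r\in L/qL:\ \cont(q)\mid |r|^2/2\}.
\end{equation}
If $q$ is split, then $\cont(q)=1$ and $L/qL\cong(\OO/q)^n$. A prime dividing $q$ and $r$ then divides $\bar qs$, and so divides $s$. Thus the point is in lowest terms exactly when $\gcd(q,r)=1$, which gives \eqref{eq:Phi}. The convergence half of Theorem \ref{thm:main} is the Borel--Cantelli lemma on $\Gamma\backslash\Sieg^n$.

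\subsection{A zero-one law and a second moment}
The following is the usual argument of Cassels and Gallagher; compare \cite[\S4]{LV}.

\begin{lemma}\label{lem:zeroone}
Let $\rho_q\to0$, and let $\Sigma_q\subset S_q$ be $\Gamma$-invariant sets with $\delta_2\Sigma_q\subset\Sigma_q$. Then the set of $h$ with $d(h,\Sigma_q)<\rho_q$ for infinitely many $q$ has zero or full measure.
\end{lemma}

\begin{proof}
For $C\ge1$ let $E_C$ be this set with radii $C\rho_q$. A point of $E_C$ cannot be a density point of $\{h:d(h,\Sigma_q)\ge\rho_q\text{ for all }|q|>q_0\}$. So $E_C\setminus E_1$ is null, by the Lebesgue density theorem for doubling measures.

The set $E=\bigcup_CE_C$ is $\Gamma$-invariant and satisfies $\delta_2E\subset E$. Suppose it has a density point $h$. Choose $R$ so that every ball of radius $R$ covers $\Gamma\backslash\Sieg^n$. Applying $\delta_{2^j}$ to the ball of radius $2^{-j}R$ about $h$, and letting $j\to\infty$, shows that $E$ has full measure.
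\end{proof}

The lemma applies to $\Sigma_q=S_q$, and to $\Sigma_q=S_q^*$ when $q$ is split.

Now take radii $0<\rho_q\le1/4$ and $\Gamma$-invariant sets $S_q'\subset S_q^*$. Put $\mu_q=|\Gamma\backslash S_q'|\,\rho_q^Q$. Let $\Pairs(q,q')$ be the number of $\Gamma$-orbits of pairs $(y,y')\in S'_q\times S'_{q'}$ with
\[
0<d(y,y')<2\max(\rho_q,\rho_{q'}).
\]

\begin{lemma}\label{lem:second}
Suppose that $\sum\mu_q=\infty$ and that, uniformly over finite sets of denominators,
\begin{equation}\label{eq:qia}
\sum_{q,q'}\min(\rho_q,\rho_{q'})^Q\Pairs(q,q')\ll\Big(\sum_q\mu_q\Big)^2+\sum_q\mu_q.
\end{equation}
Then the set of $h$ with $d(h,S_q')<\rho_q$ infinitely often has positive measure.
\end{lemma}

\begin{proof}
Take a finite set of arbitrarily large denominators with $\sum\mu_q\ge1$. Let $f(h)$ count the $q$ in this set and the $y\in S_q'$ with $d(h,y)<\rho_q$. On $\Gamma\backslash\Sieg^n$ we have $\int f\asymp\sum\mu_q$. The sets $S_q'$ are disjoint, so \eqref{eq:qia} gives $\int f^2\ll(\sum\mu_q)^2$. By Cauchy--Schwarz, the support of $f$ has measure $\gg1$.
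\end{proof}

\subsection{Close pairs and sums of squares}
Let $y=(r/q,s/q)$ and $y'=(r'/q',s'/q')$. Throughout the paper we write
\[
g=\gcd(q,q'),\qquad q=ga,\qquad q'=ga',\qquad w=a\overline{a'}.
\]
Put
\[
b=ar'-a'r,\qquad z=\bar sq'+\bar qs'-\bar r\cdot r'.
\]
Then $y^{-1}*y'=\big(gb/(qq'),\,z/(\bar qq')\big)$. This is a point of $\Sieg^n$, so
\begin{equation}\label{eq:bz}
|b|^2=2\Re(wz),\qquad |z|=|qq'|\,d(y,y')^2.
\end{equation}
Using $2\Re(\bar qs)=|r|^2$, one finds $az=\bar q(as'-a's)-\bar r\cdot b$. This identity and its counterpart with $y,y'$ exchanged give
\begin{equation}\label{eq:cong}
az\equiv-\bar r\cdot b\pmod{\bar q},\qquad a'\bar z\equiv\overline{r'}\cdot b\pmod{\overline{q'}}.
\end{equation}

\begin{lemma}\label{lem:pairs}
Let $q,q'$ be split. The number of $\Gamma$-orbits of pairs in $S_q^*\times S_{q'}^*$ with $0<d(y,y')<1$ and $|qq'|\,d(y,y')^2\le T$ is at most
\[
N(g)^{n-1}\sum_{\ell\mid g}N(\ell)\sum_{0<|z|\le T/N(\ell)}R_\ell(z).
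\]
Here $R_\ell(z)$ counts the nonzero $b\in\OO^n$ with $|b|^2=2\Re(wz)$. When $n=1$, we may require in addition that for each prime $\pi\nmid\ell$:
\begin{enumerate}
\item[(i)] if $\pi\mid aa'$, then $\pi\nmid b$;
\item[(ii)] if $\pi\mid g$, then $\bar\pi\nmid b$, $\pi\nmid z$ and $\bar\pi\nmid z$;
\item[(iii)] if $\pi\mid q$ and $\bar\pi\mid q'$, then $\bar\pi\nmid z$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $b=0$, then $q=q'$ and the points differ by a central element of $\Gamma$. The condition $0<d(y,y')<1$ excludes this.

Fix $b\ne0$ and $z$, and let $\ell=\gcd(g,\bar b)$. The orbit of the pair is determined by $r$ modulo $q$. The congruence $a'r\equiv-b\pmod a$ lets us write $r=r_0+ax$ with $x\in(\OO/g)^n$. Then \eqref{eq:cong} determines $x\cdot\bar b$ modulo $g$. This leaves at most $N(g)^{n-1}N(\ell)$ choices of $x$.

Since $\bar\ell$ divides $b$, $\bar q$ and $\overline{q'}$, and is prime to $aa'$, the congruences \eqref{eq:cong} show that it divides both $z$ and $\bar z$. As $\ell$ is split, $N(\ell)\mid z$. Replacing $(b,z)$ by $(b/\bar\ell,z/N(\ell))$ preserves the first equation in \eqref{eq:bz} and gives the stated bound.

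For $n=1$, condition (i) follows from the definition of $b$ and from $\gcd(q,r)=\gcd(q',r')=1$. The first part of (ii) is the definition of $\ell$. The remaining assertions then follow from \eqref{eq:cong}.
\end{proof}

\section{Some number-theoretic lemmas}\label{sec:lemmas}

Let $\chi$ be the nontrivial character modulo $4$, and let $P$ be a squarefree product of primes $p\equiv1\pmod4$. In this section $F$ is one of the two functions
\[
F_P(m)=\sum_{d\mid m,\ (d,P)=1}\chi(d),\qquad \sigma_{-1}(m)=\sum_{d\mid m}\frac1d.
\]
In the second case we take $P=1$. We set $F(m)=0$ for $m\le0$. Our aim is the following estimate, in which a starred sum runs over coprime pairs $(a,a')\in\A\times\A'$.

\begin{prop}[Bilinear estimate]\label{prop:bilinear}
Fix $B>0$. Let $Z\ge2$ and $1\le T\le Z$. Suppose that $P\le Z^{1/100}$ and that its prime factors are at most $\log Z$. Let $\Omega\subset\OO$ be a union of residue classes modulo $P$, of density $\omega$. Let $\A,\A'$ be any sets of split Gaussian integers of modulus at most $U,U'$ respectively, where $U,U'\ge1$ and $Z^{-10}\le U/U'\le Z^{10}$. Then
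\begin{align*}
\sideset{}{^*}\sum_{a,a'}\ \sum_{\substack{z\in\Omega\\0<|z|\le T}}F\big(\Re(a\overline{a'}z)\big)
\ll{}&\Big(\omega\frac{\phi(P)}PT^2+Z^{1/25}T^{7/4}\Big)\sideset{}{^*}\sum_{a,a'}1\\
&+Z^{-B}UU'\sqrt{|\A||\A'|}.
\end{align*}
\end{prop}

We will use the Ramanujan sums
\[
c_f(m)=\sum_{j\in(\Z/f)^\times}\e(jm/f)=\sum_{d\mid(f,m)}d\,\mu(f/d),
\]
which satisfy $|c_f(m)|\le(f,m)$. We also use a standard lattice point count. A coset of a planar lattice with shortest vector $\lambda$ has the expected number of points in a disc of radius $T$, up to an error $O(T/\lambda+1)$.

\subsection{A majorant}

\begin{lemma}\label{lem:majorant}
Fix $\eta>0$. Let $M\ge3$, and suppose the prime factors of $P$ are at most $\log M$. There is a nonnegative function
\[
\nu=\sum_{f\le M^\eta,\ (f,P)=1}\nu_fc_f
\]
such that $F(m)\ll\nu(m)$ for all $m\le M$, and
\[
\nu_1\ll\phi(P)/P,\qquad \nu_f\ll f^{\epsilon-1}\ \text{ for every }\epsilon>0.
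\]
\end{lemma}

\begin{proof}
The assertions are trivial for bounded $M$, so let $M$ be large. We construct $\nu$ as a combination of the functions $\one_{d\mid m}=d^{-1}\sum_{f\mid d}c_f(m)$ with $d\le M^\eta$ and $(d,P)=1$. Write $\E$ for the mean of a periodic function. Since $\phi(f)\nu_f=\E(\nu c_f)$, the bounds on the coefficients will follow from
\begin{equation}\label{eq:numean}
\E\big(\nu(m)\one_{d\mid m}\big)\ll\frac{\phi(P)}Pd^{\epsilon-1}\qquad\text{for }(d,P)=1.
\end{equation}
For $F=\sigma_{-1}$, the function $\nu(m)=\sum_{d\le M^\eta}\one_{d\mid m}/d$ works, by the divisor bound. From now on let $F=F_P$.

\emph{Construction.} Put $V=M^{\eta/3}$ and $y_j=V^{2^{-j}}$. Let $J$ be the least index with $y_J<(\log M)^2$. Call a prime \emph{admissible} if it does not divide $P$. Let $m_j$ be the largest divisor of $m$ composed of admissible primes up to $y_j$.

Let $\mathcal U_1$ consist of the $u\le V$ with $u=u_1$. For $2\le j\le J$, let $\mathcal U_j$ consist of the $u\in(V,V^{3/2}]$ with $u=u_{j-1}$. For $j<J$ take the Selberg weight
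\[
\theta_j(m)=\Big(\frac1{G_j}\sum_{\substack{f\le y_j\\(f,P)=1}}\frac{\mu(f)}{\phi(f)}c_f(m)\Big)^2,\qquad
G_j=\sum_{\substack{f\le y_j\\(f,P)=1}}\frac{\mu(f)^2}{\phi(f)}\ge\frac{\phi(P)}P\log y_j.
\]
It equals $1$ when $m_j=1$. With $\tau^*=\max_{m\le M}\tau(m)=M^{o(1)}$, define
\[
\nu(m)=\sum_{j<J}2^{3\cdot2^j/\eta}\sum_{u\in\mathcal U_j,\ u\mid m}F(u_j)\theta_j(m/u)+\tau^*\sum_{u\in\mathcal U_J}\one_{u\mid m}.
\]
All moduli that occur are at most $V^{5/2}$ and prime to $P$.

\emph{Majorization.} Let $1\le m\le M$, and suppose that $j<J$ is the least index with $m_j\le V$. If $j=1$, take $u=m_1$. Otherwise multiply $m_j$ by prime factors of $m_{j-1}/m_j$ until the product $u$ first exceeds $V$. In both cases $u\in\mathcal U_j$, $u_j=m_j$ and $\theta_j(m/u)=1$. Since $m$ has at most $3\cdot2^j/\eta$ prime factors above $y_j$, we get $F(m)\le\nu(m)$. If there is no such index, then $m$ has a divisor in $\mathcal U_J$, and $F(m)\le\tau^*\le\nu(m)$.

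\emph{Mean values.} For squarefree $f$ we have $c_f(dm)=\phi((f,d))\,c_{f/(f,d)}(m)$. Sort the terms of $\theta_j(dm)$ by $(f,d)$. Orthogonality and the triangle inequality give $\E\,\theta_j(dm)\le\tau(d)^2/G_j$. So the term with index $j<J$ contributes to \eqref{eq:numean} at most
\begin{equation}\label{eq:jterm}
2^{3\cdot2^j/\eta}\,\frac{\tau(d)^2}{d\,G_j}\sum_{u\in\mathcal U_j}\frac{F(u_j)\,(d,u)}u.
\end{equation}
For $j\ge2$, insert the factor $(u/V)^\sigma\ge1$ with $\sigma=3/(\eta\log y_j)$. Note that $\sigma\to0$ as $M\to\infty$, and that $V^{-\sigma}=\exp(-3\cdot2^j/\eta)$. Bound the sum by its Euler product. The primes dividing $d$ contribute $O(d^\epsilon)$, and those in $(y_j,y_j^2]$ contribute $O(1)$. Since $\sum_{p\le y_j}(p^\sigma-1)/p\ll1$, the remaining primes contribute
\[
\ll\prod_{p\le y_j,\ p\nmid P}\Big(1+\frac{1+\chi(p)}p\Big)\ll\Big(\frac{\phi(P)}P\Big)^2\log y_j.
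\]
Thus \eqref{eq:jterm} is $\ll\exp\big(-3(1-\log2)2^j/\eta\big)\,d^{\epsilon-1}\phi(P)/P$. For $j=1$ the same bound holds with $\sigma=0$. These bounds are summable in $j$.

For the last term of $\nu$, use a fixed $0<\sigma\le\min(\epsilon/4,1/8)$. Only primes up to $(\log M)^4$ occur, so the Euler product is $\ll d^\epsilon M^{o(1)}$. The contribution is $\ll V^{-\sigma}M^{o(1)}d^{\epsilon-1}$. This is acceptable, because $\phi(P)/P\gg1/\log M$.
\end{proof}

\subsection{A moment estimate}
Write $\OO_p=\OO\otimes\Z_p$.

\begin{lemma}\label{lem:moment}
Let $T,Y\ge1$, let $\mathcal Z\subset\{z\in\OO:0<|z|\le T\}$, and let $|\beta_f|\le1$. Put
\[
S(w)=\sum_{\sqrt T<f\le Y}\frac{\beta_f}f\sum_{z\in\mathcal Z}c_f(\Re(wz)).
\]
If $w$ is uniformly distributed on $\prod_{p\le Y}(\OO_p\setminus p\OO_p)$, then $\|S\|_{2k}\ll Y^\epsilon T^{7/4}$ for each fixed integer $k\ge1$.
\end{lemma}

\begin{proof}
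For $f=dh$, let $G_{f,d}$ be the conditional expectation of $f^{-1}\sum_{z\in\mathcal Z}c_f(\Re(wz))$ given $w$ modulo $d$. Suppose $p^j\parallel f$ and $p^i\parallel d$, with $j\ge1$. If $i\ge1$, the averaging multiplies $c_{p^j}(\Re(wz))$ by $\one_{p^{j-i}\mid z}$. If $i=0$, it replaces this factor by
\[
\frac{\phi(p^j)}{1-p^{-2}}\big(\one_{p^j\mid z}-p^{-2}\one_{p^{j-1}\mid z}\big).
\]
Multiplying out and dividing $z$ by its forced divisor, we get
\[
|G_{f,d}(w)|\ll\sum_{t\mid h}\frac1{t^2}\sum_{0<|z|\le Tt/h}\frac{(d,\Re(wz))}d.
\]

For $d'\mid d$, the condition $d'\mid\Re(wz)$ puts $z$ in a lattice of index $d'$. For fixed $z$ it has probability $\ll(d',\cont(z))/d'$. For $\sqrt T<f\le Y$, these two facts give
\[
\|G_{f,d}\|_\infty\ll Y^\epsilon\Big(\frac{T^2}{h^2d}+\frac Th\Big)\ll\frac{Y^\epsilon T^{3/2}}h,
\qquad
\|G_{f,d}\|_1\ll\frac{Y^\epsilon T^2}{h^2d}.
\]
Consequently
\begin{equation}\label{eq:G2}
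\sqrt d\,\|G_{f,d}\|_2\ll Y^\epsilon T^{7/4}h^{-3/2}.
\end{equation}

Expand the $2k$-th moment as a sum over $f_1,\dots,f_{2k}$. Let $d_i$ be the greatest common divisor of $f_i$ and $\lcm_{j\ne i}f_j$. Put $h_i=f_i/d_i$ and $D=\lcm(d_1,\dots,d_{2k})$. Given $w$ modulo $D$, the $2k$ factors are independent. So we may replace the $i$-th factor by $G_{f_i,d_i}$, which is a function on the projective line $\mathbb P^1(\Z/d_i)$.

Write each $\mathbb P^1(\Z/p^j)$ as a product of $j$ sets of digits, compatibly with reduction. Every digit of $\mathbb P^1(\Z/D)$ is used by at least two of the factors. Applying Cauchy--Schwarz to one digit at a time, with counting measure, gives
\[
\E\prod_i|G_{f_i,d_i}|\le\frac1{|\mathbb P^1(\Z/D)|}\prod_i|\mathbb P^1(\Z/d_i)|^{1/2}\|G_{f_i,d_i}\|_2
\ll\frac{Y^\epsilon}D\prod_i\frac{T^{7/4}}{h_i^{3/2}},
\]
by \eqref{eq:G2}. The sums over the $h_i$ converge. The sum of $1/D$ over the $d_i$ is at most $\sum_{D\le Y^{2k}}\tau(D)^{2k}/D\ll Y^\epsilon$.
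\end{proof}

\subsection{Proof of the bilinear estimate}

\begin{proof}[Proof of Proposition \ref{prop:bilinear}]
Choose $k$ large in terms of $B$, and then $\eta$ small in terms of $k$. Apply Lemma \ref{lem:majorant} with $M=2UU'Z$ and replace $F$ by $\nu$. Let $\mathcal Z$ be the range of $z$, and put
\[
D_0=\max(\sqrt T,Z^{1/1000}),\qquad Y=\min(M^\eta,Z^{40(B+10)}),\qquad \Delta=UU'\sqrt{|\A||\A'|}.
\]
For coprime split $a,a'$, the product $w=a\overline{a'}$ has $\cont(w)=1$.

\emph{Moduli $f\le D_0$.} For $(d,P)=1$, counting in each class modulo $P$ gives
\[
\#\{z\in\mathcal Z:d\mid\Re(wz)\}=|\mathcal Z|/d+O(P^2T).
\]
Hence $\sum_zc_f(\Re(wz))\ll f^{1+\epsilon}P^2T$ for the moduli $f>1$ in $\nu$. Also $|\mathcal Z|\ll\omega T^2+P^2T$. So for each pair $a,a'$ these moduli contribute
\[
\ll\omega\frac{\phi(P)}PT^2+P^2TD_0^{1+\epsilon}\ll\omega\frac{\phi(P)}PT^2+Z^{1/25}T^{7/4}.
\]

If $M^\eta\le D_0$, we are done. Otherwise $Z<M^{1000\eta}$. Since $\eta$ is small, it follows that
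\begin{equation}\label{eq:long}
\min(U,U')\ge M^{1/3}\ge(M^\eta Z)^{10k}.
\end{equation}

\emph{Moduli $D_0<f\le Y$.} For any $w\in\OO$, let $\tilde S(w)$ be the sum of $\nu_f\sum_zc_f(\Re(wz))$ over the $f$ in this range that are prime to $\cont(w)$. For the pairs in the starred sum this omits nothing.

Each term in the expansion of $\tilde S(a\overline{a'})^{2k}$ is periodic in $a$ and $a'$, with period at most $Y^{2k}$. By \eqref{eq:long}, the average over all $|a|\le U$ and $|a'|\le U'$ therefore differs by $O(1)$ from the average over Haar-distributed $a,a'\in\prod_{p\le Y}\OO_p$.

In that model, $w$ has density $\prod_\pi(1+v_\pi(w))(1-1/N(\pi))$, the product being over the primes above $p\le Y$. This density has $L^2$-norm $(\log 2Y)^{O(1)}$. By Cauchy--Schwarz we may pass to the $4k$-th moment for Haar-distributed $w$. We then condition on the set of primes $p$ dividing $w$ and apply Lemma \ref{lem:moment}. The result is
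\[
\sum_{|a|\le U,\ |a'|\le U'}\tilde S(a\overline{a'})^{2k}\ll(UU')^2\big(Z^{1/50}T^{7/4}\big)^{2k}.
\]
With $\Lambda=Z^{1/25}T^{7/4}$, we have $|\tilde S|\le\Lambda+\Lambda^{1-k}|\tilde S|^k$. Another application of Cauchy--Schwarz gives
\[
\sideset{}{^*}\sum|\tilde S(w)|\ll\Lambda\sideset{}{^*}\sum1+\Lambda Z^{-k/50}\Delta,
\]
which is acceptable for large $k$.

\emph{Moduli $f>Y$.} These occur only if $Y=Z^{40(B+10)}$. Fix $z$ and $Y\le D\le M^\eta$, and let
\[
\mathcal K(a,a')=\sum_{D<f\le2D}\nu_fc_f(\Re(a\overline{a'}z)).
\]

We first ignore coprimality. For $\theta\in\C/\OO$, put $\hat\A(\theta)=\sum_{a\in\A}\e(\Re(a\theta))$. Let $\iota(\theta)$ count the triples $(a',f,j)$ with $a'\in\A'$, $D<f\le 2D$, $j\in(\Z/f)^\times$ and $j\overline{a'}z/f=\theta$. Then
\[
\Big|\sum_{a\in\A,\ a'\in\A'}\mathcal K(a,a')\Big|\ll D^{\epsilon-1}\sum_\theta\iota(\theta)|\hat\A(\theta)|.
\]
The points $\theta$ that occur are $(2D)^{-2}$-separated. By \eqref{eq:long} and the two-dimensional large sieve \cite{Hu}, the sum of $|\hat\A(\theta)|^2$ over them is $\ll(U+D^2)^2|\A|\ll U^2|\A|$.

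Since $\cont(a')=1$, the integer $\cont(\overline{a'}z)$ divides $N(z)$. So $\theta$ determines $f$ up to $Z^2$ choices. There are $O(D)$ choices of $j$, and then at most $Z^2$ classes for $a'$ modulo $f$. Thus $\iota(\theta)\ll Z^4U'^2/D$, while $\sum\iota(\theta)\ll D^2|\A'|$. Cauchy--Schwarz now yields
\begin{equation}\label{eq:ls}
\sum_{a\in\A,\ a'\in\A'}\mathcal K(a,a')\ll Z^2D^{\epsilon-1/2}\Delta.
\end{equation}

To restore coprimality, write
\[
\one_{\gcd(a,a')=1}=\sum_{\substack{\delta\mid a,\ \delta\mid a'\\N(\delta)\le D^{1/4}}}\mu(\delta)+\mathcal E(a,a').
\]
Applying \eqref{eq:ls} to the multiples of each $\delta$, the first part contributes $\ll Z^2D^{\epsilon-1/4}\Delta$. For the second part, we have
\[
\sum_{a,a'}\mathcal E^4\ll(UU')^2\sum_{N(g)>D^{1/4}}\frac{\tau(g)^4}{N(g)^2}\ll(UU')^2D^{-1/8}.
\]
Also $\mathcal K\ll D^\epsilon\,\#\{d\le2D:d\mid\Re(a\overline{a'}z)\}$. For fixed $a'\in\A'$ and $d\le(2D)^4$, this divisibility holds for $\ll Z^2U^2/d$ values of $a$. Hence $\sum\mathcal K^4\ll(UU')^2Z^2D^\epsilon$. By H\"older's inequality, $\sum|\mathcal E\mathcal K|\ll ZD^{\epsilon-1/32}\Delta$.

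Summing over $z$ and over $D=Y,2Y,4Y,\dots$ gives $\ll Z^4Y^{-1/40}\Delta\le Z^{-B}\Delta$.
\end{proof}

\section{Split denominators}\label{sec:proof}

We now prove the divergence half of Theorem \ref{thm:main}. For each $q$ with $\psi(q)>0$, choose a power of two $\rho_q\le\min(\psi(q),1/4)$ with
\[
\rho_q\asymp\min\big(\psi(q),\Phi(q)^{-1/Q}\big).
\]
Take $S_q'=S_q^*$. Then $\rho_q\to0$ and $\sum\mu_q=\infty$. By Lemmas \ref{lem:zeroone} and \ref{lem:second}, it is enough to prove \eqref{eq:qia} for a given finite set of denominators.

\subsection{Blocks of denominators}
Attach three powers of two to $q$. Define $X$ by $X\le|q|<2X$, and put $K=\rho_qX$. With $y(t)=\frac1{200}\log_2t$, let $H\ge2$ be the least power of two such that every power of two $t\ge H$ satisfies:
\begin{enumerate}
\item[(H1)] $\sum_{\pi\mid q,\ N(\pi)>y(t)}1/N(\pi)\le1$;
\item[(H2)] $q$ has at most $t^{1/25}$ divisors of norm at most $t$;
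\item[(H3)] $K\ge1/t$.
\end{enumerate}
A \emph{block} $\B$ consists of the denominators with given $X,K,H$. Its mass is $\mu_\B=\sum_{q\in\B}\mu_q$. By (H1) we have $\s_1(q)^{-1}\ll\log2H$. Therefore
\begin{equation}\label{eq:mass}
\mu_\B\asymp\frac{K^Q}{X^2}\sum_{q\in\B}\s_n(q),\qquad \frac{K^Q}{X^2}|\B|\ll\mu_\B\log2H.
\end{equation}

\begin{lemma}\label{lem:rare}
For each fixed $B$, the number of $0<|q|<2X$ for which \textup{(H1)} or \textup{(H2)} fails at $t$ is $\ll X^2t^{-B}$.
\end{lemma}

\begin{proof}
Every nonzero $\delta\in\OO$ has $\ll X^2/N(\delta)$ nonzero multiples in this range. Let $y=y(t)$ and fix $C>0$. The number of failures of (H1) is at most
\[
\exp(-Cy)\sum_q\prod_{\substack{\pi\mid q\\N(\pi)>y}}\exp\frac{Cy}{N(\pi)}
\ll X^2\exp(-Cy)\prod_{N(\pi)>y}\Big(1+O_C\Big(\frac y{N(\pi)^2}\Big)\Big).
\]
The last product is bounded, and we take $C$ large. For (H2), the $k$-th power of the number of divisors of norm at most $t$ has sum $\ll X^2t^\epsilon$. Apply Markov's inequality with $k$ large.
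\end{proof}

For two blocks $\B,\B'$ with radii $\rho,\rho'$, put
\[
T=16\max(\rho,\rho')^2XX',\qquad Z=\max(T,H,H').
\]
By \eqref{eq:bz}, every pair counted by $\Pairs(q,q')$ has $0<|z|\le T$. So only blocks with $T\ge1$ contribute, and we call these \emph{linked}.

For linked blocks, $KK'\le T$, and then (H3) gives $Z^{-1}\le K,K'\le Z^2$. Moreover $T$ equals $16K^2X'/X$ or $16K'^2X/X'$. This has two consequences. First, $Z^{-10}\le X/X'\le Z^{10}$. Second,
\begin{equation}\label{eq:few}
\text{each block is linked to $O((\log2Z)^3)$ blocks with a given value of $Z$,}
\end{equation}
because $T,K',H'$ leave at most two possibilities for $X'$.

\subsection{Overlaps between two blocks}
For $q\in\B$ and $q'\in\B'$, define
\[
\kappa(q,q')=\frac{\Pairs(q,q')}{(XX')^{n-1}T^{n+1}}.
\]

\begin{prop}\label{prop:blocks}
For linked blocks and each fixed $B$,
\[
\sum_{q,q'}\kappa(q,q')\ll\sum_{q,q'}\big(\s_n(q)\s_n(q')+Z^{1/10}T^{-1/4}\big)+Z^{-B}XX'\sqrt{|\B||\B'|}.
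\]
\end{prop}

\begin{proof}
We apply Lemma \ref{lem:pairs}. If $n\ge2$, the number of representations of $2m$ as a sum of $2n$ squares is $\ll m^{n-1}\sigma_{-1}(m)$. In this case take $F=\sigma_{-1}$, $P=1$ and $\Omega=\OO$.

If $n=1$, let $P$ be the product of the primes $p\le y(Z)$ that divide $N(qq')$ but not $N(\ell)$. Then $P\le4^{y(Z)}=Z^{1/100}$. For each $p\mid P$, conditions (i) and (ii) specify a prime above $p$ that does not divide $b$. Hence $R_\ell(z)\le4F_P(\Re(wz))$. Take $F=F_P$, and let $\Omega$ be defined by the conditions that (ii) and (iii) place on $z$ at the primes dividing $P$.

In both cases $\Re(wz)\le4XX'T/(N(g)N(\ell))$, and so
\begin{equation}\label{eq:kappa}
\kappa(q,q')\ll T^{-2}\sum_{\ell\mid g}N(\ell)^{2-n}\sum_{\substack{z\in\Omega\\0<|z|\le T/N(\ell)}}F(\Re(wz)).
\end{equation}

Fix $g$, and fix $\ell\mid g$ with $N(\ell)\le T$. Sort the quotients $a=q/g$ into at most $Z$ classes, according to which primes of norm at most $y(Z)$ divide them. Do the same for $a'$. On a pair of classes, $P$ and $\Omega$ are constant. We may therefore apply Proposition \ref{prop:bilinear} with $U=2X/|g|$ and $U'=2X'/|g|$, and with $T/N(\ell)$ in place of $T$. We consider its three terms in turn.

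The first term contributes $\sum_{\ell\mid g}N(\ell)^{-n}\omega\phi(P)/P$ for each pair $q,q'$. For $n\ge2$ this is $O(1)$, and $\s_n\asymp1$. For $n=1$, a prime $p\mid P$ contributes to $\omega\phi(P)/P$ the factor
\begin{itemize}
\item $(1-1/p)^3$ if $p\mid N(g)$;
\item $(1-1/p)^2$ if $p$ divides both $N(q)$ and $N(q')$, but not $N(g)$;
\item $1-1/p$ otherwise.
\end{itemize}
Using (H1) for the primes above $y(Z)$, we obtain
\[
\omega\frac{\phi(P)}P\ll\frac{\s_1(q)\s_1(q')\s_1(g)}{\s_1(\ell)^3}.
\]
Since $\sum_{\ell\mid g}\s_1(\ell)^{-3}N(\ell)^{-1}\ll\s_1(g)^{-1}$, the contribution is $\ll\s_1(q)\s_1(q')$.

The second term contributes $\ll Z^{1/25}T^{-1/4}$ for each pair and each $\ell$. By (H2) there are at most $Z^{1/25}$ values of $\ell$.

For the third term, let $\B_g$ be the set of multiples of $g$ in $\B$. The total contribution is
\[
\ll Z^{3-B}XX'\sum_g\frac{\sqrt{|\B_g||\B'_g|}}{N(g)}.
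\]
We have $\sum_g|\B_g|/N(g)\le\sum_{q\in\B}\s_1(q)^{-1}\ll Z|\B|$. Apply Cauchy--Schwarz and increase $B$ by $4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For linked blocks,
\[
\min(\rho,\rho')^Q\Pairs(q,q')\asymp\frac{(KK')^Q}{(XX')^2}\kappa(q,q').
\]
Apply Proposition \ref{prop:blocks} with $B$ large, and use \eqref{eq:mass} and $KK'\le Z$. The two blocks contribute to the left side of \eqref{eq:qia} at most a constant times
\begin{equation}\label{eq:three}
\mu_\B\mu_{\B'}+Z^{1/5}T^{-1/4}\mu_\B\mu_{\B'}+Z^{-1}\sqrt{\mu_\B\mu_{\B'}}.
\end{equation}

If $Z=T$ or $Z=2$, the middle term is $O(\mu_\B\mu_{\B'})$. Otherwise we may assume by symmetry that $Z=H>2$. Then each $q\in\B$ fails one of (H1)--(H3) at $t=Z/2$. If (H3) fails, then $\mu_\B\ll K^Q\ll Z^{-4}$. If it holds, then Lemma \ref{lem:rare} and $K\le Z^2$ again give $\mu_\B\ll Z^{-4}$. In every case, \eqref{eq:three} is
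\[
\ll\mu_\B\mu_{\B'}+Z^{-1}(\mu_\B+\mu_{\B'}).
\]
Sum this over all linked pairs. Since $Z$ is a power of two, \eqref{eq:few} gives \eqref{eq:qia}.
\end{proof}

\section{Other denominators}\label{sec:other}

\subsection{All denominators in $\Sieg^n$ for $n\ge3$}
In these dimensions the expected bound on close pairs holds without any averaging over the denominators.

\begin{proof}[Proof of Theorem \ref{thm:all}(1)]
Detect the divisibility condition in \eqref{eq:orbits} with additive characters. The normalized Gauss sum on $L$ of modulus $f$ is $O(f^{-n})$. Hence
\[
|\Gamma\backslash S_q|\ll|q|^{2n}\sum_ff^{1-n}\ll|q|^{2n},
\]
which settles the convergence case.

Let $S_q'$ consist of the points with $\gcd(q,r)=1$. The ratio $|\Gamma\backslash S_q'|/|q|^{2n}$ is a product of local densities. At odd $p$ the density is positive and equals $1+O(p^{1-n})$, by counting modulo $p$ and Hensel's lemma. At $2$ it is $\gg1$: apply Hensel's lemma near $r=(1,1+\ii,1+2\ii,0,\dots,0)$, which has $|r|^2=8$. Thus $|\Gamma\backslash S_q'|\asymp|q|^{2n}$.

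Take $\rho_q=\min(\psi(q),|q|^{-2n/Q},1/4)$. It is enough to prove \eqref{eq:qia}, since Lemma \ref{lem:second} and Lemma \ref{lem:zeroone} with $\Sigma_q=S_q$ then finish the proof.

Pairs with $b=0$ have $q=q'$ and lie on one vertical line. Each point belongs to $O(\cont(q)\rho_q^2)=O(1)$ such pairs, so they contribute $O(\sum\mu_q)$. We claim that the number of orbits of pairs with $b\ne0$ and a given $z\ne0$ is
\begin{equation}\label{eq:claim}
\ll|qq'z|^{n-1}\xi(z),\qquad
\xi(z)=\prod_{p\mid N(z)}\Big(1+\frac Cp\Big)\prod_{p\mid2z}C\big(1+v_p(N(z))\big),
\end{equation}
for a constant $C$. We can majorize $\xi(z)$ by $\sum_{\lambda\mid z}\gamma(\lambda)$ with $\gamma\ge0$ and $\sum\gamma(\lambda)/N(\lambda)<\infty$. So $\xi$ has bounded mean on every punctured disc about the origin. Summing \eqref{eq:claim} over $|z|\le4|qq'|\max(\rho_q,\rho_{q'})^2$, we see that these pairs contribute $O(\mu_q\mu_{q'})$ to \eqref{eq:qia}, as required.

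To prove the claim, let $\langle\cdot,\cdot\rangle$ be the Hermitian form with $z=\langle(q,r,s),(q',r',s')\rangle$. A change of basis in $\mathrm{SL}_2(\OO)$, depending only on $q$ and $q'$, replaces these two isotropic vectors by
\[
\mathbf x_1=(g,x,s_1),\qquad \mathbf x_2=(0,b,s_2).
\]
The Gram matrix $(G_{ij})$ of $\mathbf x_1,\mathbf x_2$ is determined by $z$. It has determinant $-N(z)$, and it vanishes modulo $p$ only if $p\mid z$. Its entries are
\[
G_{11}=2\Re(\bar gs_1)-|x|^2,\qquad G_{12}=\bar gs_2-\bar x\cdot b,\qquad G_{22}=-|b|^2.
\]
Put $c=\cont(g)$. As in \S\ref{sec:count}, the number of orbits with a given $b$ is at most $c$ times the number of $x\in L/gL$ satisfying
\[
\bar x\cdot b\equiv-G_{12}\pmod{\bar g},\qquad |x|^2/2\equiv-G_{11}/2\pmod c.
\]

Let $\ell=\gcd(g,\bar b)$. The first congruence has $\ll N(g)^{n-1}N(\ell)$ solutions. If it has any, then $\bar\ell\mid G_{12}$, and so $N(\ell)\mid N(z)$. Its solutions form cosets of $b^\perp=\{t\in L:\bar t\cdot b=0\}$. On one coset, write the proportion satisfying the second congruence as $c^{-1}\prod_{p\mid c}\sigma_p$.

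Let $b_0\in\OO^n$ be the primitive vector in the direction of $b$, and note that $\bar x\cdot b_0$ is constant on the coset. For odd $p\mid c$ there are three cases.
\begin{enumerate}
\item[(a)] Suppose $p\nmid|b_0|^2$. We are representing a constant by a unimodular Hermitian form of rank $n-1\ge2$, so $\sigma_p=1+O(1/p)$. That constant times $|b|^2$ is congruent to $-N(z)$ modulo $p$. If $p\nmid N(z)$, it is therefore a unit, and $\sigma_p=1+O(p^{-2})$.
\item[(b)] Suppose $p\mid|b_0|^2$ and $p\nmid\bar x\cdot b_0$. Modulo $p$, the multiples of $b_0$ lie in $b^\perp$, and $|x|^2$ is a nonconstant affine function along them. Hence $\sigma_p=1$.
\item[(c)] Suppose $p$ divides both $|b_0|^2$ and $\bar x\cdot b_0$. Then $p\mid N(z)$. If $p\nmid z$, then $G_{11}$ is a unit. Modulo $p$, the form on $b^\perp/b_0$ is nondegenerate of rank $n-2\ge1$. So all solutions are nonsingular, and $\sigma_p=1+O(1/p)$.
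\end{enumerate}

It remains to bound $\sigma_p$ for $p\mid2z$. Consider the normalized Gauss sum of $|x|^2/2$ over the coset, to a modulus $p^j\mid c$, and let $p^i=(p^j,|b_0|^2)$. Up to bounded index, the radical of $b^\perp$ modulo $p^j$ consists of the vectors $\lambda b_0$ with $p^{j-i}\mid\lambda$. So the Gauss sum is $\ll p^{i-j(n-1)}$. Translating by $2p^{j-i}\OO b_0$ shows that it vanishes unless $p^i\mid2\bar x\cdot b_0$, and in that case $p^i\mid4N(z)$. Multiplying by $p^j$ and summing over $j$ gives $\sigma_p\ll1+v_p(N(z))$.

We conclude that $\prod_p\sigma_p\ll\xi(z)$. The number of $b$ divisible by $\bar\ell$ with $|b|^2=2\Re(wz)$ is $\ll\big(|qq'z|/(N(g)N(\ell))\big)^{n-1}$. Finally,
\[
\sum_{N(\ell)\mid N(z)}N(\ell)^{2-n}\le\prod_{p\mid N(z)}(1+C/p).
\]
This proves \eqref{eq:claim}, after increasing $C$.
\end{proof}

\subsection{Inert primes in $\Sieg^1$}

\begin{proof}[Proof of Theorems \ref{thm:all}(2) and \ref{thm:primes}(1)]
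Let $n=1$ and let $p\equiv3\pmod4$. If $p$ divides $|r|^2$, then $p$ divides $r$. By \eqref{eq:orbits}, $\Phi(p)=p-1$, and $S_p$ lies in the closed null set $\{(u,v):u\in L\}$. So if $\psi\to0$, the points approximated by infinitely many such denominators form a null set.

Taking $\psi(p)=p^{-1/2}$ on these primes, and $\psi=0$ elsewhere, makes \eqref{eq:series} diverge. This proves Theorem \ref{thm:all}(2). Every other Gaussian prime except $1+\ii$ is split, so Theorem \ref{thm:primes}(1) follows from Theorem \ref{thm:main}.
\end{proof}

\subsection{An exceptional point}
The following construction is in the spirit of Harman's work on rational primes \cite{Ha}.

\begin{proof}[Proof of Theorem \ref{thm:primes}(2)]
We build a real number $t=[0;t_1,t_2,\dots]$ with convergents $A_k/B_k$. We require that, for every $k\ge2$, the numbers
\[
xB_k+x'B_{k-1}\qquad(x,x'\in\OO,\quad 0<|x|\le k,\quad |x'|\le k)
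\]
are all composite in $\OO$. To arrange this, assign to the pairs $(x,x')$ split primes $\pi\nmid xB_{k-1}$ with distinct norms. Since $B_k=t_kB_{k-1}+B_{k-2}$, the Chinese remainder theorem gives a $t_k$ for which each number is divisible by its prime. We take $t_k$ so large that each of these divisors is proper.

Let $h=(0,\ii t)$. Then $d(h,(r/q,s/q))^2=|qt-\lambda|/|q|$, where $\lambda=-\ii s$. Suppose that $q$ is a large Gaussian prime with $|q||qt-\lambda|\le C$, for a fixed $C\ge1$. Choose $k$ with $B_k\le2|q|<B_{k+1}$, and write
\[
(q,\lambda)=x(B_k,A_k)+x'(B_{k-1},A_{k-1}).
\]
Both $B_k$ and $B_{k-1}$ are composite, so $xx'\ne0$. From $|B_jt-A_j|<1/B_{j+1}$ we get
\[
1\le|x'|\le\frac12+\frac{CB_k}{|q|},\qquad |x|\le\frac{|q|}{B_k}+\frac{CB_{k-1}}{|q|}.
\]
The first inequality gives $|q|\le2CB_k$. Hence $|x|,|x'|\le4C$. Once $k\ge4C$, this contradicts the primality of $q$.
\end{proof}

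\end{document}
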